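\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\slin}{s_{\mathrm{lin}}}
\newcommand{\sgen}{s_{\mathrm{gen}}}
\newcommand{\spart}{s_{\mathrm{part}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Efficient Algorithms for the Data Exchange Problem\\ with an Eavesdropper}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the data exchange problem when the broadcast channel is overheard by an eavesdropper that has side-information of its own. Every party holds arbitrary linear combinations of the file packets. The users want to recover the file cheaply and leave the eavesdropper as uncertain as possible. We determine the exact trade-off between the users' rates and secrecy for linear codes of all block lengths, for any number of users and any finite field. The answer adds to the cut-set bound a family of inequalities indexed by subspaces, and it is governed by noncommutative rank. We give a deterministic polynomial time algorithm that computes the largest secrecy and constructs a code minimizing any separable convex cost at a prescribed secrecy level. The same formula is the wiretap secret key capacity of every finite linear source under linear discussion. Linear codes are optimal among all protocols for several large classes of instances, but not always: there are instances where every linear code reveals the whole file, while a nonlinear code leaks a vanishing fraction of it. This answers a question of Vippathalla, Chan, Kashyap and Zhou.
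\end{abstract}

\section{Introduction}
Nearby devices that have each received part of a file can finish the download by broadcasting coded packets to one another. This is the data exchange problem. Milosavljevic \emph{et al.}~\cite{MPEGR} showed how to find the cheapest exchange in polynomial time, for arbitrary linear side-information and any separable convex cost. A broadcast also reaches outsiders, however, and an outsider may have overheard part of the original download. The cheapest exchange can then hand it the entire file.

\begin{figure}[h]
\centering
\begin{tabular}{l|ccc|c}
 & user 1 & user 2 & user 3 & eavesdropper\\ \hline
holds & $w_1,w_3$ & $w_2,w_3$ & $w_1,w_2$ & $w_3$\\
scheme I sends & $w_1+w_3$ & $w_2+w_3$ & -- & learns everything\\
scheme II sends & $w_3$ & -- & $w_1+w_2$ & learns nothing about $w_1$
\end{tabular}
\caption{Two exchanges with the same cost and different secrecy.}\label{fig:ex}
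\end{figure}

Figure~\ref{fig:ex} gives an example. Both schemes deliver the file in two transmissions, but only the second keeps one packet's worth of information hidden. If packets can be split, a total of $3/2$ packets delivers the file, but we will see that at most half a packet then stays hidden. Secrecy therefore has a price, and we would like to compute it.

When the eavesdropper has no side-information, the exchange with the fewest transmissions is also the most secret, and what it hides is an optimal secret key~\cite{CN}. With side-information this equivalence breaks down. The transmissions must now be aligned with what the eavesdropper already knows. Random linear coding does not achieve this alignment, and cut-set bounds do not describe its limits.

\subsection*{Contributions}
We allow arbitrary linear side-information at the users and at the eavesdropper.
\begin{enumerate}
\item We characterize all pairs of a rate vector and a secrecy level that linear codes achieve (Theorem~\ref{thm:region}). The largest secrecy is also the largest secret key rate under linear discussion (Theorem~\ref{thm:key}).
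\item We give a deterministic polynomial time algorithm that computes this secrecy and builds a code of minimum convex cost (Theorem~\ref{thm:alg}). The algorithm relies on noncommutative rank, and this is unavoidable: every instance of the noncommutative full rank problem is an instance of ours. Without packet splitting the problem is NP-complete (Theorem~\ref{thm:univ}).
\item We find the wiretap secret key capacity over \emph{all} protocols for tree-structured instances and for three users in characteristic two. For a random eavesdropper over a large field we find it to within one packet (Theorem~\ref{thm:opt}).
\item We show that linear codes can be as far from optimal as possible (Theorem~\ref{thm:gap}). For three users we determine exactly when they are optimal. For an arbitrary number of users, even deciding whether the unrestricted capacity is positive is coNP-complete (Theorem~\ref{thm:pos}).
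\end{enumerate}
The key step is to fix the subspace that will stay hidden. The problem then becomes an ordinary data exchange problem on the quotient, and one choice of subspace turns out to be best for all cuts at once. We do not determine the unrestricted capacity of every instance.

\subsection*{Literature Overview}
El Rouayheb \emph{et al.}~\cite{ESS} introduced the data exchange problem, and polynomial time solutions appear in~\cite{MPEGR,CW}. Yan and Sprintson~\cite{YS} studied the weaker requirement that no individual packet be revealed. Courtade and Halford~\cite{CH} studied the number of transmissions needed to generate a key. Csisz\'ar and Narayan~\cite{CN} found the secret key capacity without eavesdropper side-information; see also~\cite{CZ}. With side-information they gave an upper bound, and the capacity has no known general formula.

The closest work is that of Vippathalla, Chan, Kashyap and Zhou~\cite{VCKZ}, who call our model \emph{secure omniscience} for a finite linear source; see also~\cite{CKVZ}. They solved the case of two users and the case where packets are shared along the edges of a tree. In~\cite{VCKZ2} they solved minimally connected hypergraphical sources and gave a criterion for positivity of the key capacity. In~\cite{VCKZ} they also showed that a perfect linear key agreement scheme can be converted into an omniscience scheme, and they asked whether linear discussion always attains the key capacity. To our knowledge, the best performance of linear schemes was not known for general instances, even with three users.

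Noncommutative rank has a min--max formula~\cite{FR} and can be computed in polynomial time~\cite{GGOW,IQS}. We use the constructive algorithm of Ivanyos, Qiao and Subrahmanyam~\cite{IQS}, which builds on the degree bounds of Derksen and Makam~\cite{DM}. Our nonlinear codes borrow two ideas: post-selection, as in Maurer's advantage distillation~\cite{Maurer}, and the recovery of a residue from leading bits of its multiples, as in the hidden number problem~\cite{BV}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:region} derives the region of linear codes and Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:nonlin} treats nonlinear protocols, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\section{System Model and Preliminaries}\label{sec:model}
Let $\M=\{1,\dots,m\}$ be the set of users, with $m\ge2$, and let $\F=\F_q$. The file $w$ is uniform on $\F^N$. User $i$ holds $A_iw$, where $A_i\in\F^{\ell_i\times N}$ and $\ell_i\le N$. For $T\subseteq\M$, the matrix $A_T$ stacks the matrices $A_i$, $i\in T$. We assume that $\rank A_\M=N$. The eavesdropper holds $Ew$ and hears every transmission. Let
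\[ Q=\ker E \]
be the space of directions it cannot see. An eavesdropper whose linear observations also involve symbols outside the file reduces to this case, since only the combinations that are functions of the file matter. Entropies are measured in $q$-ary symbols.

A code of block length $n$ acts on $n$ independent files, or equivalently on a file whose packets are split into $n$ chunks. We keep the symbols $w$, $A_i$ and $E$ for the $n$-fold versions, and write $Q^n=Q\otimes\F^n$. The numbers $N$ and $\rank A_T$ always refer to a single file. We write $R(S)=\sum_{i\in S}R_i$.

\begin{definition}
In a \emph{linear code}, user $i$ broadcasts $U_iw$, where $\row U_i\subseteq\row A_i$. With $U$ the stack of all the $U_i$, every user must be able to decode: $\ker A_j\cap\ker U=0$ for all $j$. The code \emph{achieves} $(R,s)$ if $U_i$ has at most $nR_i$ rows and
\[ H(w\mid Ew,Uw)=\dim(Q^n\cap\ker U)\ge ns. \]
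We call $s$ the \emph{secrecy}. The corresponding leakage is $\dim Q-s$.
\end{definition}
Letting a transmission depend linearly on earlier ones gains nothing, since the known terms can be subtracted.

A general \emph{protocol} is a sequence of messages $F=(F_1,F_2,\dots)$, sent in a fixed order. Each is an arbitrary function of the sender's observation, its private randomness and the earlier messages. A sequence of protocols achieves $(R,s)$ if, as $n\to\infty$, all users decode $w$ with vanishing error, the entropies of user $i$'s messages sum to at most $nR_i+o(n)$, and $H(w\mid Ew,F)\ge ns-o(n)$.

Let $\slin$ and $\sgen$ be the suprema of $s$ over linear codes and over all protocols. The \emph{wiretap secret key capacity} $C_W$ is the supremum of $\liminf_n H(\kappa\mid Ew,F)/n$ over keys $\kappa$ of $O(n)$ symbols that all users compute with vanishing error. Here the users need not decode the file. Taking $\kappa=w$ gives $\slin\le\sgen\le C_W$. It is conjectured in~\cite{VCKZ} that $\sgen=C_W$.

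We use two known results.

\begin{fact}[Data exchange~\cite{MPEGR}]\label{fact:de}
Let $r$ be a nondecreasing submodular integer function on subsets of $\M$, with $r(\emptyset)=0$. Consider the cut-set region
\[ R(\M\setminus T)\ge r(\M)-r(T)\quad\text{for all nonempty }T\subseteq\M. \]
\begin{enumerate}
\item[(a)] An integer vector in this region that minimizes a separable nondecreasing convex cost can be found with a number of operations and evaluations of $r$ polynomial in $m$ and $r(\M)$.
\item[(b)] Suppose that $r(T)=\rank A_T$ and $q>m$. For every integer vector $R$ in the region, a linear code of block length one with rates $R$ exists and can be constructed in deterministic polynomial time.
\end{enumerate}
\end{fact}
Part (a) is stated in~\cite{MPEGR} for rank functions, but its algorithm uses only the listed properties; see also~\cite{Fuj}. Part (b) rests on~\cite{HKM}.

For a linear space $\B$ of matrices and a subspace $W$ of their domain, let $\B(W)=\spn\{Dx:D\in\B,\ x\in W\}$, and put
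\[ \df\B=\max_W\{\dim W-\dim\B(W)\}. \]
The \emph{noncommutative rank} of $\B$ is the number of columns minus $\df\B$.

\begin{fact}[{\cite[Theorem 1.5 and Corollary 1.7]{IQS}}]\label{fact:iqs}
Over any finite field, given a spanning set of $\B$, one can find in deterministic polynomial time a polynomially bounded integer $d\ge1$ and a matrix in $\B\otimes\F^{d\times d}$ whose kernel has dimension $d\cdot\df\B$.
\end{fact}
The result is stated in~\cite{IQS} for square matrices. Padding with zero rows or columns gives the rectangular case.

\section{The Rate--Secrecy Region}\label{sec:region}
For $y\in\F^T$ and a tuple $z=(z_i)_{i\in T}$ of vectors, write $y\cdot z=(y_iz_i)_{i\in T}$. Let $\one$ be the all-one vector. \emph{Throughout, $Y$ denotes a subspace of $\F^T$ that contains $\one$.}

\begin{definition}
For nonempty $T\subseteq\M$, let
\[ \rho_T(Y)=\dim\Big(\im A_T+\spn\{y\cdot A_Tc:\ y\in Y,\ c\in Q\}\Big). \]
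\end{definition}
In words, we take a direction that the eavesdropper cannot see and rescale each user's view of it by a different factor. The difference $\rho_T(Y)-\rank A_T$ counts the independent ways in which the rescaled views fail to come from any file.

\begin{theorem}\label{thm:region}
Let $R$ and $s$ be nonnegative and rational. Some linear code achieves $(R,s)$ if and only if
\begin{equation}\label{eq:region}
R(\M\setminus T)+\rho_T(Y)\ \ge\ N+(\dim Y-1)\,s
\end{equation}
for all nonempty $T\subseteq\M$ and all $Y\subseteq\F^T$. In particular,
\begin{equation}\label{eq:slin}
\slin=\min_{Y\subseteq\F^\M,\ \dim Y\ge2}\ \frac{\rho_\M(Y)-N}{\dim Y-1},
\end{equation}
and this secrecy is attained at a finite block length.
\end{theorem}
The proof is in Appendix~\ref{app:region} and uses the two lemmas below. The choice $Y=\spn\{\one\}$ gives the cut-set bound of~\cite{MPEGR}. All the other subspaces give new constraints.

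\begin{example}
In Figure~\ref{fig:ex}, take $T=\{1,2\}$ and $Y=\F^T$. The only packet that users 1 and 2 share is known to the eavesdropper, so $\rho_T(Y)=3$, and \eqref{eq:region} reads $R_3\ge s$. The whole region is given by $R_i+R_j\ge1$ for $i\ne j$, $R_3\ge s$ and $s\le1$. The least sum-rate at secrecy $s$ is $\max\{3/2,\,1+s\}$.
\end{example}

\subsection{Fixing the hidden subspace}
Let $\Gamma:\F^k\to Q^n$ be a linear map. Its image $K$ is the subspace we intend to hide. Define
\[ \Phi_T(\Gamma):\ (u_i)_{i\in T}\in(\F^k)^T\ \longmapsto\ (A_i\Gamma u_i)_{i\in T}\bmod\im A_T, \]
and let $\nu_T(\Gamma)$ be the dimension of its kernel. The kernel contains the $k$-dimensional space of constant tuples. When $n=k=1$, the map $\Gamma$ is a vector $c\in Q$, and $\Phi_T(c)y$ is the class of $y\cdot A_Tc$.

Identify $(\F^k)^T$ with $\F^T\otimes\F^k$. Then $\Phi_T(\Gamma)$ sends $Y\otimes\F^k$ into a space of dimension $n(\rho_T(Y)-\rank A_T)$. Hence
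\begin{equation}\label{eq:count}
\nu_T(\Gamma)\ \ge\ \dim\big(\ker\Phi_T(\Gamma)\cap(Y\otimes\F^k)\big)\ \ge\ k\dim Y-n\big(\rho_T(Y)-\rank A_T\big).
\end{equation}

Call $\Gamma$ \emph{admissible} if every $A_i\Gamma$ is injective. Let $V_i=\row A_i\cap K^\perp$ consist of the combinations held by user $i$ that vanish on $K$, and let $V_T=\sum_{i\in T}V_i$.

\begin{lemma}\label{lem:quot}
If $\nu_\M(\Gamma)=k$, then $\Gamma$ is admissible. For every admissible $\Gamma$:
\begin{enumerate}
\item[(a)] $\dim V_T=n\rank A_T-\nu_T(\Gamma)$.
\item[(b)] Matrices $U_i$ form a linear code with $K\subseteq\ker U$ if and only if $\row U_i\subseteq V_i$ for all $i$ and $V_j+\row U=K^\perp$ for all $j$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:quot}. By part (b), hiding $K$ is the same as solving an ordinary data exchange problem. In this \emph{quotient instance} the file is $w\bmod K$, it has $nN-k$ packets, and user $i$ holds $V_i$.

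\subsection{Choosing the hidden subspace}
By Lemma~\ref{lem:quot}(a), we want every $\nu_T(\Gamma)$ to be small. Put $g_s(\emptyset)=0$ and
\begin{equation}\label{eq:g}
g_s(T)=\min_{Y\subseteq\F^T}\{\rho_T(Y)-s\dim Y\}.
\end{equation}
For $k=ns$, inequality \eqref{eq:count} gives $\nu_T(\Gamma)\ge n(\rank A_T-g_s(T))$. We say that $\Gamma$ is \emph{tight for $T$} if equality holds.

\begin{lemma}\label{lem:tight}
Let $s=k_0/n_0\in[0,N]$, and let $\mathcal T$ be a list of nonempty subsets of $\M$. There are an integer $d\ge1$ and a map $\Gamma$, with $n=dn_0$ and $k=dk_0$, that is tight for every $T\in\mathcal T$. This map and the values $g_s(T)$, $T\in\mathcal T$, can be computed in deterministic time polynomial in $m$, $N$, $n_0$, $|\mathcal T|$ and $\log q$.
\end{lemma}
The proof is in Appendix~\ref{app:tight}. In terms of $g_s$, the region \eqref{eq:region} becomes
\begin{equation}\label{eq:cut}
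R(\M\setminus T)\ge(N-s)-g_s(T)\quad\text{for all nonempty }T\subseteq\M.
\end{equation}
This is the cut-set region of the quotient instance for a map that is tight for all $T$.

\subsection{Secret key agreement}
The formula \eqref{eq:slin} does not improve if the users only want a key.

\begin{theorem}\label{thm:key}
The largest key rate achievable with linear public messages is $\slin$. This remains true if the messages involve private uniform symbols, the key is a nonlinear function, and a vanishing error is allowed.
\end{theorem}
The proof is in Appendix~\ref{app:key}.

\section{Deterministic Algorithm and Code Construction}\label{sec:alg}
\subsection{Minimizing a convex cost}
Let $\varphi_1,\dots,\varphi_m$ be nondecreasing convex functions, each evaluated in one step. Fix an integer $n_0\ge1$. We minimize $\sum_i\varphi_i(R_i)$ over rates that are multiples of $1/n_0$. The case $n_0=1$, $s=0$ is the problem of~\cite{MPEGR}.

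The difficulty is that \eqref{eq:cut} involves exponentially many sets, while Lemma~\ref{lem:tight} handles only polynomially many in polynomial time. Algorithm~\ref{alg} avoids this by making $\Gamma$ tight only on the sets inspected while verifying the optimal rates.

\begin{algorithm}[h]
\caption{Minimum Cost Exchange with Secrecy $s$}\label{alg}
\begin{algorithmic}[1]
\STATE Apply Fact~\ref{fact:de}(a) to $r=n_0g_s$, evaluating $g_s$ by Lemma~\ref{lem:tight}. Divide the result by $n_0$ to obtain $R^*$.
\STATE For each $j\in\M$, minimize $g_s(T)+R^*(\M\setminus T)$ over $T\ni j$ by Orlin's submodular minimization algorithm~\cite{Orlin}.
\STATE Let $\mathcal T$ consist of $\M$ and all sets evaluated in Step 2. Compute a map $\Gamma$ that is tight for every $T\in\mathcal T$.
\STATE Construct a code with rates $nR^*$ for the quotient instance by Fact~\ref{fact:de}(b), over an extension field if $q\le m$.
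\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
The value $\slin$ can be computed in deterministic polynomial time. Let $0\le s\le\slin$ be a multiple of $1/n_0$. Then Algorithm~\ref{alg} returns a linear code that achieves $(R^*,s)$. The vector $R^*$ has minimum cost among all $R\in\frac1{n_0}\mathbb Z^m$ for which some linear code, of any block length, achieves $(R,s)$. The running time and the block length are polynomial in $m$, $N$, $n_0$ and $\log q$.
\end{theorem}
The proof is in Appendix~\ref{app:alg}.

\subsection{Why noncommutative rank is needed}
\begin{theorem}\label{thm:univ}
Given a space $\B$ of $r\times r$ matrices, one can construct in polynomial time an instance with $r+1$ users such that:
\begin{enumerate}
\item[(a)] $\slin\ge1$ if and only if $\B$ has noncommutative rank $r$;
\item[(b)] a linear code of block length one has secrecy at least $1$ if and only if $\B$ contains a nonsingular matrix.
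\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:univ}.

\begin{remark}
The question in (b) is NP-complete over every fixed finite field~\cite{BFS}. Over large fields it is symbolic determinant identity testing, for which no deterministic polynomial time algorithm is known. Packet splitting is therefore what makes the secure problem tractable. Without an eavesdropper, splitting is not needed for tractability~\cite{MPEGR}.
\end{remark}

\section{Introducing Nonlinear Protocols}\label{sec:nonlin}
For a partition $P$ of $T$, let $Y_P$ be the space of vectors that are constant on each block. Let $\spart$ be the minimum in \eqref{eq:slin} restricted to the spaces $Y_P$. These are the constraints that no protocol can escape.

\begin{lemma}\label{lem:part}
If a sequence of protocols achieves $(R,s)$, then \eqref{eq:region} holds for every $T$ and every $Y=Y_P$. Moreover,
\begin{equation}\label{eq:chain}
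\slin\le\sgen\le C_W\le\spart.
\end{equation}
\end{lemma}
The last inequality is a case of the bound of Csisz\'ar and Narayan~\cite{CN}. The proof in Appendix~\ref{app:part} adapts their argument.

\subsection{When linear codes are optimal}
Call an instance \emph{tree-structured} if there is a tree on $\M$ with the following property: a tuple $(z_i)$ lies in $\im A_\M$ whenever $(z_i,z_j)\in\im A_{\{i,j\}}$ for every edge $\{i,j\}$. This holds for two users. It holds if one user has the whole file. It also holds for uncoded packets when the holders of each packet form a subtree. The class thus contains both cases solved in~\cite{VCKZ}.

Let $C_S=\min_P\big(\sum_{B\in P}\rank A_B-N\big)/(|P|-1)$, where $P$ ranges over the partitions of $\M$ with at least two blocks. This is the key capacity without side-information~\cite{CN,CZ}.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(a)] For a tree-structured instance and any eavesdropper, all four quantities in \eqref{eq:chain} equal the minimum of $\rho_e(\F^e)-\rank A_e$ over the edges $e$ of the tree.
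\item[(b)] If $m=2$, or if $m=3$ and $q=2$, then \eqref{eq:region} is the region achievable by arbitrary protocols, and equality holds throughout \eqref{eq:chain}.
\item[(c)] Fix the users' matrices, and let $Q$ be a uniformly random subspace of dimension $t$. With probability at least $1-(m-1)N/q$,
\[ \min\{t,\lfloor C_S\rfloor\}\le\slin\le C_W\le\min\{t,C_S\}. \]
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:opt}. Any instance in characteristic two can be rewritten over $\F_2$. Part (b) therefore gives the capacity, and proves the conjecture $\sgen=C_W$, for all three-user sources in characteristic two.

\begin{example}\label{ex:K4}
Partitions are not enough in \eqref{eq:slin}, even for uncoded bits. Let the users be the four points of $\F_2^2$, and let each pair $\{i,j\}$ share a bit $w_{ij}$. Let $Q$ consist of the files $w_{ij}=\lambda(i+j)$, where $\lambda$ is a linear form. Partitions into two, three and four blocks give the ratios $2/1$, $4/2$ and $5/3$. The only other subspace is the space of even-weight vectors, and it gives $3/2$. Hence $\slin=3/2<5/3=\spart$.
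\end{example}

\subsection{When they are not}
The following theorem answers the question of~\cite{VCKZ} in the negative.

\begin{theorem}\label{thm:gap}
Let $p$ be an odd prime and $m=\lceil\log_2p\rceil+1$. Index the users by $0,\dots,m-1$, and put $\alpha_0=0$ and $\alpha_i=2^{i-1}$ for $i\ge1$. The file is $(a,b)\in\F_p^2$, user $i$ holds $a+\alpha_ib$, and the eavesdropper holds $b$. Then $\slin=0$. Yet a zero-error code of block length one, in which each user sends three bits, has secrecy at least
\[ 1-\log_p(8m)=1-O\Big(\frac{\log\log p}{\log p}\Big). \]
\end{theorem}
The proof is in Appendix~\ref{app:gap}. Since the field is prime, the gap does not come from codes that are linear over a subfield.

For a general instance, define
\[ Y_0=\{y\in\F^\M:\ y\cdot A_\M c\in\im A_\M\text{ for all }c\in Q\}. \]
By \eqref{eq:slin}, $\slin>0$ if and only if $Y_0$ contains no nonconstant vector. For arbitrary protocols, only vectors with entries $0$ and $1$ are obstacles.

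\begin{theorem}\label{thm:pos}
\begin{enumerate}
\item[(a)] The conditions $\sgen>0$ and $C_W>0$ are equivalent. They hold if and only if $Y_0$ contains no nonconstant $0/1$ vector.
\item[(b)] Over any fixed odd prime field, deciding whether $C_W>0$ is coNP-complete.
\item[(c)] If $m=3$, then $\sgen\ge\slin+\gamma(\spart-\slin)$, where $\gamma=2q^{-2}\log_q2$. Hence, for three users, $\slin=C_W$ if and only if $\slin=\spart$.
\end{enumerate}
\end{theorem}
The proof is in Appendix~\ref{app:pos}. Part (a) is an explicit form, for linear sources, of the positivity question studied in~\cite{VCKZ2}. For example, in any odd characteristic, three users holding $a$, $a+b$ and $a+2b$ can hide information from an eavesdropper holding $b$, but no linear code lets them do so.

\section{Conclusion}\label{sec:concl}
We determined the rate--secrecy region of linear codes for data exchange against an eavesdropper with linear side-information, and we gave a deterministic polynomial time algorithm that builds optimal codes. We also showed that linear codes are optimal for several classes of instances and can be far from optimal for others. Two questions remain open. The first is the conjecture $\sgen=C_W$ of~\cite{VCKZ}, which we have proved only in the cases above and at the level of positivity. The second is whether nonlinear protocols ever help over $\F_2$. Example~\ref{ex:K4} is a test case with the smallest possible number of users.

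\appendices
\section{Proof of Lemma~\ref{lem:quot}}\label{app:quot}
Suppose that $A_i\Gamma u=0$. Then the tuple with $u$ in position $i$ and zeros elsewhere lies in $\ker\Phi_\M(\Gamma)$. If $\nu_\M(\Gamma)=k$, this kernel contains only constant tuples, so $u=0$.

(a) The annihilator of $V_i$ is $\ker A_i+K$. Hence the annihilator of $V_T$ is
\[ Z_T=\{x:\ A_ix\in A_iK\text{ for all }i\in T\}. \]
By admissibility, each $x\in Z_T$ determines unique vectors $u_i$ with $A_ix=A_i\Gamma u_i$. The map $x\mapsto(u_i)$ is linear, has image $\ker\Phi_T(\Gamma)$ and has kernel $\ker A_T$. Therefore $\dim Z_T=\nu_T(\Gamma)+n(N-\rank A_T)$, which gives (a).

(b) We have $\row U_i\subseteq\row A_i$ and $U_iK=0$ exactly when $\row U_i\subseteq V_i$. Assume this for all $i$. If user $j$ can decode, then $\row A_j+\row U$ is the whole space. Intersecting with $K^\perp$, which contains $\row U$, gives $V_j+\row U=K^\perp$. Conversely, this equality implies $\ker A_j\cap\ker U\subseteq K$. Since $A_j$ is injective on $K$, the intersection is zero. \qed

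\section{Proof of Lemma~\ref{lem:tight}}\label{app:tight}
If $s=0$, take $k=0$. Otherwise fix a basis $c_1,\dots,c_t$ of $Q$. Every $\Gamma$ can be written as $\sum_ac_a\otimes\Gamma_a$ with $\Gamma_a\in\F^{n\times k}$, and then
\[ \Phi_T(\Gamma)=\sum_a\Phi_T(c_a)\otimes\Gamma_a. \]
Let $\B_T$ be the space of these matrices for $(n,k)=(n_0,k_0)$. Let $\B$ be the space of block diagonal matrices $\bigoplus_{T\in\mathcal T}\Phi_T(\Gamma)$, with the same $\Gamma$ in every block. Then $\B\otimes\F^{d\times d}$ is the corresponding space for $(n,k)=(dn_0,dk_0)$.

We first bound $\df\B_T$. Let $W\subseteq\F^T\otimes\F^{k_0}$. Write each element of $W$ as $\sum_ly_l\otimes e_l$, and let $Y$ be spanned by $\one$ and all the vectors $y_l$ that occur. Then $\dim W\le k_0\dim Y$. Choose $\Gamma$ of the form $c\otimes(\text{matrix unit})$, and note that $\Phi_T(c)\one=0$. This shows that
\[ \B_T(W)=\spn\{\Phi_T(c)y:\ c\in Q,\ y\in Y\}\otimes\F^{n_0}, \]
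a space of dimension $n_0(\rho_T(Y)-\rank A_T)$. Hence $\df\B_T\le n_0(\rank A_T-g_s(T))$.

Next, $\df\B\le\sum_T\df\B_T$. By induction it suffices to consider two blocks, with spaces $\B_1$ and $\B_2$. Given $W$, let $W_1=\{x:(x,0)\in W\}$, and let $W_2$ be the projection of $W$ to the second block. Then $\dim W=\dim W_1+\dim W_2$. The space $\B(W)$ contains $\B_1(W_1)\oplus0$ and projects onto $\B_2(W_2)$. So $\dim\B(W)\ge\dim\B_1(W_1)+\dim\B_2(W_2)$, as needed.

Fact~\ref{fact:iqs} now gives $d$ and $\Gamma$ with
\[ \sum_{T\in\mathcal T}\nu_T(\Gamma)=d\cdot\df\B\le\sum_{T\in\mathcal T}n\big(\rank A_T-g_s(T)\big). \]
By \eqref{eq:count}, each term on the left is at least the matching term on the right. So $\Gamma$ is tight for every $T\in\mathcal T$, and $g_s(T)$ can be read off from $\nu_T(\Gamma)$. All the matrices have polynomial size. \qed

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}
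\emph{Converse.} Take a code that achieves $(R,s)$. Let $K=Q^n\cap\ker U$, of dimension $k\ge ns$, and let $\Gamma$ be an isomorphism from $\F^k$ onto $K$. Decodability makes $\Gamma$ admissible. For $j\in T$, Lemma~\ref{lem:quot}(b) gives
\[ K^\perp=V_j+\row U\subseteq V_T+\sum_{i\notin T}\row U_i. \]
By Lemma~\ref{lem:quot}(a) and \eqref{eq:count},
\[ nN-k\le n\rank A_T-\nu_T(\Gamma)+nR(\M\setminus T)\le n\rho_T(Y)-k\dim Y+nR(\M\setminus T). \]
Since $k\ge ns$, this implies \eqref{eq:region}.

\emph{Achievability.} Assume \eqref{eq:region}, or equivalently \eqref{eq:cut}. The constraint with $T=\M$ and $Y=\spn\{\one,e_1\}$ gives $s\le N$. Let $n_0$ be a common denominator of $s$ and the $R_i$. By Lemma~\ref{lem:tight}, some $\Gamma$ is tight for all nonempty $T$.

The case $T=\M$ of \eqref{eq:cut} gives $g_s(\M)\ge N-s$. Hence $\nu_\M(\Gamma)=k$, and $\Gamma$ is admissible. Lemma~\ref{lem:quot}(a) gives $\dim V_T=ng_s(T)$ for all $T$. So \eqref{eq:cut} says that the integer vector $nR$ lies in the cut-set region of the quotient instance.

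Choose $e$ with $q^e>m$, and regard $e$ copies of the quotient instance as a single instance over $\F_{q^e}$. This changes no ranks. Fact~\ref{fact:de}(b) gives a code over $\F_{q^e}$, which is also $\F$-linear. By Lemma~\ref{lem:quot}(b), it is a code of block length $en$ for the original instance, with rates $R$. Its kernel contains a subspace of $Q^{en}$ of dimension $ek=ens$.

Finally, the constraints with $T\ne\M$ hold once $R$ is large. Those with $T=\M$ give \eqref{eq:slin}. \qed

\section{Proof of Theorem~\ref{thm:key}}\label{app:key}
Theorem~\ref{thm:region} shows that $\slin$ is achievable. For the converse, treat the $n$ files and all private symbols as one large file $w$, and let $Q'$ be the kernel of the eavesdropper's observation. A private symbol is held by one user only, so rescaling it creates no inconsistency. For the large instance, $\rho_\M(Y)-N$ is therefore $n$ times its original value.

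Let the transcript be $Uw$. Put $L=\ker U$, $L_i=L\cap\ker A_i$ and $L_\Sigma=\sum_iL_i$. Suppose that the users' keys $\kappa_i(w)$ all agree with probability at least $1-\epsilon$. Let $l_i\in L_i$ be independent and uniform. Adding $l_i$ to the file preserves its distribution and does not change $\kappa_i$. Adding the $l_i$ one at a time, we get
\[ \Pr\big[\kappa_1(w)\ne\kappa_1(w+l_1+\dots+l_m)\big]\le2m\epsilon. \]
The point $w+\sum_il_i$ is a fresh uniform sample from the coset $w+L_\Sigma$. So $\kappa_1$ can be guessed from this coset with error at most $2m\epsilon$. Let $K$ be a complement of $Q'\cap L_\Sigma$ in $Q'\cap L$, and let $k=\dim K$. By Fano's inequality,
\[ H(\kappa_1\mid Ew,Uw)\le H(w\bmod L_\Sigma\mid Ew,Uw)+o(n)=k+o(n). \]

Let $\Gamma$ be an isomorphism from $\F^k$ onto $K$. Suppose that $A_ix=A_i\Gamma u_i$ for all $i$. Then $U_ix=U_i\Gamma u_i=0$ for all $i$, so $x-\Gamma u_i\in L_i$. Hence $\Gamma(u_i-u_j)\in K\cap L_\Sigma=0$, and all the $u_i$ are equal. Thus $\nu_\M(\Gamma)=k$. Inequality \eqref{eq:count}, applied to the large instance, now gives $k\le n\slin$. \qed

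\section{Proof of Theorem~\ref{thm:alg}}\label{app:alg}
By \eqref{eq:slin}, $\slin$ is a fraction in $[0,N]$ with denominator at most $m-1$. There are polynomially many such fractions. We have $s\le\slin$ exactly when $g_s(\M)=N-s$, and Lemma~\ref{lem:tight} tests this.

Now let $s\le\slin$. A map that is tight for all $T$ is admissible and satisfies $\dim V_T=ng_s(T)$. Its existence shows that $g_s$ is nondecreasing and submodular. By \eqref{eq:g}, $n_0g_s$ is integer valued. So Fact~\ref{fact:de}(a) applies, and by Theorem~\ref{thm:region} the vector $R^*$ in Step 1 is optimal. Since $R^*$ satisfies \eqref{eq:cut}, each minimum in Step 2 is at least $N-s$.

The list $\mathcal T$ has polynomial length and contains $\M$. The map $\Gamma$ in Step 3 is therefore found in polynomial time and is admissible. Let $g'(T)=\dim V_T/n$ be the normalized rank function of its quotient instance. This function is submodular and agrees with $g_s$ on $\mathcal T$.

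Imagine running Step 2 with $g'$ in place of $g_s$. The minimization algorithm is deterministic and sees the function only through its values. It therefore makes the same queries, receives the same answers and returns the same minima. Since it is correct on $g'$,
\[ g'(T)+R^*(\M\setminus T)\ge N-s\quad\text{for \emph{every} nonempty }T. \]
So $nR^*$ lies in the cut-set region of the quotient instance, and Step 4 succeeds as in Appendix~\ref{app:region}. The extension field multiplies the block length by at most $\lceil\log_q(m+1)\rceil$. \qed

\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}
Let $D_1,\dots,D_t$ span $\B$, and write $D(c)=\sum_ac_aD_a$ for $c\in\F^t$. Put
\[ \Delta=\Big\{(\delta_1,\dots,\delta_r)\in(\F^t)^r:\ \sum_{i=1}^rD(\delta_i)e_i=0\Big\}. \]
The file is $(c,\delta)\in\F^t\oplus\Delta$. User $0$ holds $c$, user $i$ holds $c+\delta_i$ for $1\le i\le r$, and the eavesdropper holds $\delta$. Thus $Q=\F^t\oplus0$.

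The map $(z_0,\dots,z_r)\mapsto\sum_iD(z_i-z_0)e_i$ has kernel $\im A_\M$. Through this map, $\Phi_\M(c)y$ is identified with $D(c)\bar y$, where $\bar y=(y_i-y_0)_{i=1}^r$. Hence $\rho_\M(Y)-N=\dim\B(\bar Y)$, where $\bar Y=\{\bar y:y\in Y\}$ has dimension $\dim Y-1$. As $\bar Y$ ranges over all subspaces of $\F^r$, part (a) follows from \eqref{eq:slin}.

By Lemma~\ref{lem:quot}, a code of block length one hides the line spanned by $c$ if and only if $\nu_\M(c)=1$. Indeed, a code forces $V_\M=K^\perp$, and if this holds then every user can broadcast a basis of $V_i$. Finally, $\nu_\M(c)=1$ means that $D(c)$ is nonsingular. \qed

\section{Proof of Lemma~\ref{lem:part}}\label{app:part}
Let $P$ be a partition of $T$, and put $Q_P=\{x:A_Bx\in A_BQ\text{ for all }B\in P\}$. This space contains $Q$ and $\ker A_T$, and $A_BQ_P=A_BQ$. The vectors $y\cdot A_Tc$ with $y\in Y_P$ and $c\in Q$ span $\bigoplus_BA_BQ$, which meets $\im A_T$ in $A_TQ_P$. Hence
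\[ \rho_T(Y_P)=N+\sum_{B\in P}\dim A_BQ-\dim Q_P. \]
Let $G=w\bmod Q_P^n$, which is a function of $Ew$. With $F^\tau=(F_1,\dots,F_\tau)$, define
\[ \Psi_\tau=\sum_{B\in P}H(A_Bw\mid G,F^\tau)-H(w\mid G,F^\tau). \]
Then $\Psi_0=n(\rho_T(Y_P)-N)$, and
\[ \Psi_\tau-\Psi_{\tau-1}=I(F_\tau;w\mid G,F^{\tau-1})-\sum_{B\in P}I(F_\tau;A_Bw\mid G,F^{\tau-1}). \]
If the sender belongs to a block $B$, then $F_\tau$ is independent of $w$ given $(A_Bw,F^{\tau-1})$. The first term then equals the term for $B$, and the increment is at most zero. If the sender is outside $T$, the increment is at most $H(F_\tau)$. So the final value of $\Psi$ is at most $n(\rho_T(Y_P)-N+R(\M\setminus T))+o(n)$.

By Fano's inequality, $H(w\mid A_Bw,F)=o(n)$ for every block. The final value of $\Psi$ is therefore $(|P|-1)H(w\mid G,F)-o(n)$, which is at least $(|P|-1)ns-o(n)$. This proves \eqref{eq:region} for $Y_P$.

For the bound on $C_W$, take $T=\M$. Let $x_B$ be the observations and private randomness of block $B$, and use $x_B$ and $x_\M$ in place of $A_Bw$ and $w$. Then $\Psi_0$ is unchanged and $\Psi$ never increases. For a key $\kappa$, with all entropies conditioned on $(G,F)$,
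\[ H(x_B)\ge H(\kappa)+H(x_B\mid\kappa)-o(n),\qquad H(x_\M)\le H(\kappa)+\sum_BH(x_B\mid\kappa). \]
Hence $\Psi_0\ge(|P|-1)H(\kappa\mid Ew,F)-o(n)$. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{app:opt}
(a) For an edge $e=\{i,j\}$, let $\psi_e(c)$ be the class of $(A_ic,0)$ modulo $\im A_e$. Put $h_e=\dim\psi_e(Q)=\rho_e(\F^e)-\rank A_e$. By the tree property, a tuple is determined modulo $\im A_\M$ by its classes on the edges. This identifies $\Phi_\M(c)y$ with $\big((y_i-y_j)\psi_e(c)\big)_e$.

The vectors $(y_i-y_j)_e$, $y\in Y$, form a space of dimension $\dim Y-1$. Take a basis of this space in reduced echelon form. The span of the vectors $\Phi_\M(c)y$ then projects onto the direct sum of the spaces $\psi_e(Q)$ over the pivot edges. Hence $\rho_\M(Y)-N\ge(\dim Y-1)\min_eh_e$, and $\slin\ge\min_eh_e$. Deleting $e$ from the tree gives a partition with ratio $h_e$, so $\spart\le\min_eh_e$. Now apply \eqref{eq:chain}.

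(b) In these cases every $Y$ has the form $Y_P$. Indeed, $Y$ is $\spn\{\one\}$, or $\F^T$, or the span of $\one$ and a binary vector. Theorem~\ref{thm:region} and Lemma~\ref{lem:part} therefore match.

(c) We have $\rho_\M(Y_P)\le\sum_B\rank A_B$, and $\rho_\M(Y_P)-N\le t$ when $|P|=2$. This gives the upper bound.

Let $k=\min\{t,\lfloor C_S\rfloor\}$. By the Dilworth truncation criterion~\cite[Section III-A]{MPEGR}, an integer sum-rate $\beta$ is feasible exactly when $\sum_{B\in P}(\beta-N+\rank A_B)\ge\beta$ for all partitions $P$. This holds for $\beta=N-k$. So over an extension field there is a code of block length one whose kernel has dimension at least $k$. By Lemma~\ref{lem:quot}, applied with $E=0$, some $N\times k$ matrix $\Gamma$ over that field has $\nu_\M(\Gamma)=k$.

Hence some minor of order $(m-1)k$ of $\Phi_\M(\Gamma)$ is a nonzero polynomial in the entries of $\Gamma$. By the Schwartz--Zippel lemma, a uniform $\Gamma\in\F^{N\times k}$ has $\nu_\M(\Gamma)=k$ with probability at least $1-(m-1)k/q$. Such a $\Gamma$ is injective, so the same bound holds for a uniform $k$-dimensional subspace. A uniform $k$-dimensional subspace of $Q$ has this distribution. Whenever it succeeds, Lemma~\ref{lem:quot} gives $\slin\ge k$. \qed

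\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}
Here $\im A_\M=\spn\{\one,\alpha\}$ and $A_\M Q=\spn\{\one\}$. The choice $Y=\spn\{\one,\alpha\}$ gives $\rho_\M(Y)=2=N$, so $\slin=0$.

In the nonlinear code, user $i$ represents $a+\alpha_ib$ by $z_i\in\{0,\dots,p-1\}$ and announces $\lfloor8z_i/p\rfloor$. Suppose that $(a,b)$ and $(a',b')$ give the same transcript, so that $|z_i-z_i'|<p/8$ for all $i$. Let $\theta=(b-b')/p$, and let $\|\cdot\|$ denote the distance to the nearest integer. Comparing user $i$ with user $0$ gives $\|2^{i-1}\theta\|<1/4$ for $1\le i\le m-1$.

Since $\|2x\|=2\|x\|$ whenever $\|x\|\le1/4$, we get $\|2^{m-2}\theta\|=2^{m-2}\|\theta\|$. If $b\ne b'$, this is at least $2^{m-2}/p\ge1/2$, a contradiction. So the transcript determines $b$, and each user then recovers $a$ from its own symbol.

Now fix $b$ and let $a$ run once around the cycle $\mathbb Z_p$. Each announcement changes at most eight times, so the transcript takes at most $8m$ values. Therefore $H(a\mid b,F)\ge1-\log_p(8m)$. \qed

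\section{Proof of Theorem~\ref{thm:pos}}\label{app:pos}
(a) A nonconstant $0/1$ vector in $Y_0$ gives a partition into two blocks with ratio zero. Then $C_W=0$ by \eqref{eq:chain}.

Suppose that there is no such vector. Then $t=\dim Q\ge1$. Use block length $t$, and let $c^*\in Q^t$ list a basis of $Q$. For every nonconstant $0/1$ vector $y$ we have $y\cdot A_\M c^*\notin\im A_\M$. In particular $A_ic^*\ne0$ for all $i$.

Each user announces whether $A_iw\in\{0,A_ic^*\}$. If anyone says no, all users broadcast everything they hold. If all say yes, then $A_\M w=y\cdot A_\M c^*$ for a $0/1$ vector $y$. This vector must be constant, so $w\in\{0,c^*\}$, and every user knows which. The two files look the same to the eavesdropper, because $Ec^*=0$. Hence
\begin{equation}\label{eq:post}
H(w\mid Ew,F)\ge2q^{-tN}\log_q2.
\end{equation}
Repeating the protocol on independent blocks gives $\sgen>0$.

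(b) By (a), a $0/1$ vector certifies that $C_W=0$. For hardness we reduce from positive one-in-three satisfiability, which is NP-complete~\cite{Sch}. Create users $o$ and $z$, and users $v$ and $\bar v$ for each variable $v$. The file is a uniform solution $y\in\F_p^\M$ of the equations
\[ y_v+y_{\bar v}=y_z+y_o\ \text{ for each variable }v,\qquad y_u+y_v+y_{v'}=y_z+2y_o\ \text{ for each clause }\{u,v,v'\}. \]
User $i$ holds $y_i$, and the eavesdropper holds all differences $y_i-y_j$. Then $Q=\spn\{\one\}$, and $Y_0$ is the solution space.

Consider a $0/1$ solution. Replacing $y$ by $\one-y$ if necessary, assume that $y_o=0$. If $y_z=0$, the first equations force $y=0$, since $p\ge3$. If $y_z=1$, the clause equations say that each clause has exactly one true variable. Conversely, every such assignment gives a nonconstant $0/1$ solution. So $C_W=0$ exactly when the formula is satisfiable.

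(c) Assume that $\epsilon=\spart-\slin>0$, and put $s=\spart$. A minimizer $Y$ in \eqref{eq:slin} is not of the form $Y_P$. Hence $Y=\spn\{\one,y\}$, where $y_1,y_2,y_3$ are distinct. Comparing subspaces of dimensions one, two and three in \eqref{eq:g} gives $g_s(\M)=N-s-\epsilon$.

Let $\Gamma$ be tight for $\M$, with $k=ns$, so that $\nu_\M(\Gamma)=k+\epsilon n$. By \eqref{eq:count}, the part of the kernel inside $Y\otimes\F^k$ already has dimension at least $2k-n\slin=k+\epsilon n$. Therefore
\[ \ker\Phi_\M(\Gamma)=\{(u+y_iv)_{i\in\M}:\ u\in\F^k,\ v\in J\} \]
for a subspace $J\subseteq\F^k$ of dimension $\epsilon n$. No nonzero tuple in this kernel is supported on a single user, so $\Gamma$ is admissible.

Let every user broadcast a basis of $V_i$. The file is then uniform on a public coset of the space $Z_\M$ of Appendix~\ref{app:quot}. After a public representative is subtracted, this coset is parametrized by $(u,v)\in\F^k\times J$. User $i$ knows $u+y_iv$. The point with parameters $(u,0)$ is $\Gamma u\in Q^n$, so the eavesdropper knows at most $v$.

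Write $\F^k=J'\oplus J$. The component of $u$ in $J'$ is known to all users and is independent of everything else. It contributes $k-\epsilon n=n\slin$ hidden symbols. What remains is $\epsilon n$ independent copies of the instance in which user $i$ holds $a+y_ib$ and the eavesdropper holds $b$. For that instance $Y_0=\spn\{\one,y\}$, which contains no nonconstant $0/1$ vector. By \eqref{eq:post}, each copy can be delivered with secrecy at least $\gamma$. The total secrecy is at least $n(\slin+\gamma\epsilon)$. The last claim follows from \eqref{eq:chain}. \qed

\end{document}
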